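# Latent variable graphical model selection at the optimal sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $p$ jointly Gaussian variables that form a sparse graphical model once an unknown number of hidden variables is conditioned on. How many samples are needed to recover the graph and the number of latent components? The concentration matrix of the observed variables is a difference $S^*-L^*$ of a sparse matrix and a low-rank matrix. Let $\theta$ be the smallest magnitude of a nonzero entry of $S^*$, and $\sigma$ the smallest nonzero eigenvalue of $L^*$. For well-conditioned models we show that
$$n\asymp \frac{p}{\sigma^2}+\frac{\log p}{\theta^2}$$
samples are necessary and sufficient, and that a polynomial-time estimator attains this bound. The only structural assumption is that the degree of the graph times the coherence of $L^*$ is below an absolute constant. Up to the value of that constant, this assumption is needed for identifiability. No irrepresentability condition is imposed, and the number of latent variables may be proportional to $p$. The main tool is a sample covariance matrix with complex weights, in which every polynomial of degree at most $n$ is exactly unbiased.

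## 1. Introduction and setup

Sparse graphical models often describe high-dimensional data poorly because some relevant variables were not measured. Chandrasekaran, Parrilo and Willsky [3] showed that, in the Gaussian case, one can still recover the graph among the measured variables together with the number of hidden components. They asked whether the rates in their theorem are intrinsic to the problem. We determine the intrinsic rates up to constant factors.

**Our setup.** Let $(X_O,X_H)$ be a centered Gaussian vector of which only $X_O\in\mathbb R^p$ is observed, and let $\Sigma^*$ be the covariance of $X_O$. The Schur complement formula gives
$$K^*:=(\Sigma^*)^{-1}=S^*-L^*. \tag{1.1}$$
Here $S^*$ is the concentration matrix of $X_O$ given $X_H$, so its support is the conditional graph. The rank $h$ of $L^*\succeq0$ is the number of latent components. Let $d$ bound the number of nonzero entries in a row of $S^*$. Let the *coherence* $\kappa$ bound the diagonal entries of the orthogonal projection onto the range of $L^*$. One always has $\kappa\ge h/p$.

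The main theorem of [3] concerns maximum likelihood with an $\ell_1$ penalty on $S$ and a trace penalty on $L$. It recovers the signs of $S^*$ and the rank of $L^*$ under an irrepresentability condition on the Fisher information. For a regular graph, its sharper form [3, Corollary 4.2] requires at least
$$d^2\kappa\lesssim1,\qquad n\gtrsim d^4p,\qquad \sigma\gtrsim d^3\sqrt{p/n},\qquad \theta\gtrsim\sqrt{p/n}. \tag{1.2}$$

**Contributions.** Our main result, Theorem 4.1, recovers the signs and the rank without irrepresentability when
$$d\kappa\le\tfrac1{2500},\qquad n\gtrsim p,\qquad \sigma\gtrsim\sqrt{p/n},\qquad \theta\gtrsim\sqrt{(\log p)/n}. \tag{1.3}$$
The implied constants depend only on bounds for the spectrum. None of the four conditions can be weakened by more than a constant factor (Section 3.1 and Theorem 4.3). We also prove an entrywise error bound that needs no condition on $\theta$ or $\sigma$ (Theorem 4.2).

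Our estimator is not the convex program of [3]. Some change is to be expected, since $\ell_1$-penalized likelihood can be inconsistent for well-conditioned models even without latent variables [12].

**Related previous work.** In the discussion of [3], Wainwright [21] asked for the weakest conditions on $\theta$ and $\sigma$, and for polynomial-time methods under milder incoherence assumptions.

The closest result to ours is that of Ren and Zhou [18]. They reach the thresholds for $\theta$ and $\sigma$ in (1.3) under three further assumptions: $S^*$ and $L^*$ have bounded $\ell_1$ operator norms, $d\lesssim\sqrt{p/\log p}$, and all entries of $L^*$ are $O(\sqrt{(\log p)/n})$. The last assumption lets one ignore $L^*$ when estimating the graph. The rejoinder to [3] asks whether it can be relaxed. The methods of [17, 22] also treat the latent effect as a small perturbation, while [1, 13, 24] give Frobenius-norm bounds. Recently Peng and Shen [15] proved exact recovery for a robust convex estimator that allows indefinite $L^*$, under irrepresentability and with $n$ quadratic in $p$.

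Lower bounds of the orders in (1.3) are stated in [18], and related ones are proved in [2, 15, 23]. Our lower bound uses standard arguments and is included to have a matching statement for the same class. The new result is the upper bound.

For noiseless matrix decomposition, introduced in [4], the sufficiency of $d\kappa\lesssim1$ is known [7, 9]. Entrywise bounds with noise are given in [6] for randomly located outliers and independent noise entries. Our algorithm borrows decreasing thresholds from Netrapalli et al. [14], and truncation by rows and columns from Yi et al. [25].

Our removal of bias is related to Kolmogorov's unbiased estimators for functions of a normal mean [10], which amount to adding imaginary noise. It is also related to the observation that asymmetric noise reduces spectral bias [5]. Koltchinskii [11] reduces the bias of smooth functionals of a covariance matrix when $p=o(n)$. Our weights come from the zeros of the truncated exponential series, studied by Szegő [19]. We have not seen them used in a sample covariance matrix.

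**Outline.** Section 2 states the problem and introduces the weighted covariance. Section 3 treats identifiability. Section 4 presents the estimator and the main results, Section 5 contains the proofs, and Section 6 lists remaining questions.

## 2. Problem statement and background

Throughout, $p\ge2$. Matrices may be complex, "symmetric" means $B=B^T$, and $\operatorname{Re}$ acts entrywise. We write $\|B\|_2$, $\|B\|_F$ and $\|B\|_\infty$ for the spectral norm, the Frobenius norm and the largest modulus of an entry. For linear maps on matrices, $\|\cdot\|_{F\to F}$ is the norm induced by $\|\cdot\|_F$.

For a set $\Gamma$ of index pairs, $\mathcal P_\Gamma$ sets the entries outside $\Gamma$ to zero. We say that $\Gamma$ has *degree* at most $k$ if it has at most $k$ elements in each row and each column. A matrix supported in such a set satisfies $\|B\|_2\le k\|B\|_\infty$.

### 2.1. Problem statement

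Let $\Omega$ be the support of $S^*$, including the diagonal. Let $P^*$ be the orthogonal projection onto the range of $L^*$, and put $Q^*=I-P^*$. For $M\ge1$, the class $\mathcal M(M,d,\kappa)$ consists of the real symmetric pairs $(S^*,L^*)$ with
$$M^{-1}I\preceq S^*-L^*\preceq S^*\preceq MI,\qquad \deg\Omega\le d,\qquad \max_iP^*_{ii}\le\kappa. \tag{2.1}$$
The first condition holds whenever the covariance of $(X_O,X_H)$ has its spectrum in $[1/M,M]$.

For $\theta,\sigma\in(0,1]$, the subclass $\mathcal M(M,d,\kappa,\theta,\sigma)$ imposes two more conditions. The nonzero entries of $S^*$ have magnitude at least $\theta$, and the nonzero eigenvalues of $L^*$ are at least $\sigma$.

**Definition 2.1** (from [3]). A real symmetric pair $(\hat S,\hat L)$ is *algebraically correct* if $\operatorname{sign}\hat S=\operatorname{sign}S^*$ entrywise, $\operatorname{rank}\hat L=\operatorname{rank}L^*$, $\hat L\succeq0$ and $\hat S-\hat L\succ0$.

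**Goal.** We seek an estimate that is algebraically correct with high probability, from as few independent samples $x_1,\dots,x_n\sim N(0,\Sigma^*)$ as possible.

Let $\mathsf H_t$ set all entries of modulus at most $t$ to zero. We will repeatedly use the implication
$$\|X-S^*\|_\infty\le t\ \Longrightarrow\ \operatorname{supp}\mathsf H_t(X)\subseteq\Omega\ \text{ and }\ \|\mathsf H_t(X)-S^*\|_\infty\le2t. \tag{2.2}$$

### 2.2. A sample covariance with complex weights

For a batch of $m$ samples, define $a_1,\dots,a_m\in\mathbb C$ and the symmetric matrices $Z$ and $Y$ by
$$\prod_{j=1}^m(1+a_jz)=\sum_{k=0}^m\frac{z^k}{k!},\qquad Z=\sum_{j=1}^ma_jx_jx_j^T,\qquad Y=Z^{-1}. \tag{2.3}$$

**Lemma 2.2.** *The weights satisfy $\sum_ja_j=1$ and $|a_j|\le4/m$. If $F$ is a homogeneous polynomial in the matrix entries, of degree between $1$ and $m$, then $\mathbb EF(Z-\Sigma^*)=0$.*

Polynomials here involve no complex conjugates. The weights have the same order as the usual weights $1/m$, so $Z$ concentrates as well as the usual sample covariance, up to a constant.

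### 2.3. Two spectral filters

To remove a low-rank component we use two functions of a matrix:
$$g_\lambda(B)=\frac{\lambda^2}{2}\big[(B-\mathrm i\lambda)^{-1}+(B+\mathrm i\lambda)^{-1}\big],\qquad f_\rho(B)=\frac1{2\pi\mathrm i}\oint_{|z|=\rho}z\,(z-B)^{-1}dz. \tag{2.4}$$
The first equals $B(I+B^2/\lambda^2)^{-1}$ and damps eigenvalues much larger than $\lambda$. The second keeps exactly the part of $B$ whose spectrum lies in $|z|<\rho$. Both are holomorphic in $B$ where they are defined, so Lemma 2.2 applies to their Taylor expansions.

## 3. Identifiability

### 3.1. Degree and coherence

**Main assumption.**
$$d\kappa\le1/2500. \tag{3.1}$$

A condition of this form is necessary. Let $u$ be a unit vector with $k$ entries equal to $k^{-1/2}$. The pairs
$$(I,\tfrac12uu^T)\in\mathcal M(2,1,1/k)\qquad\text{and}\qquad(I-\tfrac12uu^T,0)\in\mathcal M(2,k,0)$$
give the same distribution. Taking $k=d\le p$ shows that $\mathcal M(2,d,\kappa)$ is not identifiable when $d\kappa\ge1$.

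For $k\ge2500$, each of the two pairs satisfies (3.1) with its own parameters. An estimator must therefore be given some information about $d$ or $\kappa$. In [3] this role is played by the ratio of the two penalties.

### 3.2. Transversality

The next two lemmas say that sparse matrices interact weakly with $L^*$. They are proved in Section 5.1.

**Lemma 3.1.**

1. *If $B$ is supported in a set of degree at most $k$, then $\|B-Q^*BQ^*\|_F\le\sqrt{2k\kappa}\,\|B\|_F$.*
2. *If all rows of $B$, or all columns of $B$, have Euclidean norm at most $b$, then $\|\mathcal P_\Omega B\|_2\le\sqrt d\,b$.*

**Lemma 3.2.** *Let $E$ be real symmetric and supported in $\Omega$, with $\|E\|_\infty\le\varepsilon$. If $\lambda\ge8d\varepsilon>0$, then*
$$\|g_\lambda(E-L^*)-E\|_\infty\le\varepsilon/63+4\kappa\lambda.$$

The bound in Lemma 3.2 does not depend on the eigenvalues of $L^*$.

### 3.3. Comparison with conditions on the Fisher information

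Suppose $L^*\ne0$, and let $T$ be the space of real symmetric $B$ with $Q^*BQ^*=0$. The conditions of [3] involve $\psi=\|\Sigma^*\|_2$ and
$$\mu=\max\{\|B\|_2:\operatorname{supp}B\subseteq\Omega,\ \|B\|_\infty\le1\},\qquad \xi=\max\{\|B\|_\infty:B\in T,\ \|B\|_2\le1\}.$$
Among other things, they provide constants $\alpha,\beta>0$ and $\nu\in(0,\frac12]$ such that:

- $\|\mathcal P_\Omega(\Sigma^*B\Sigma^*)\|_\infty\ge\alpha\|B\|_\infty$ and $\|\Sigma^*B\Sigma^*\|_2\le\beta\|B\|_2$ for real symmetric $B$ supported in $\Omega$;
- $\|\mathcal P_T(\Sigma^*B\Sigma^*)\|_2\ge\alpha\|B\|_2$ for $B\in T$, where $\mathcal P_TB=B-Q^*BQ^*$;
- $\mu\xi\le\frac16\big(\frac{\nu\alpha}{\beta(2-\nu)}\big)^2$.

**Proposition 3.3.** *Under these conditions, the exact degree $d$ and coherence $\kappa$ satisfy $d\le\mu^2$, $\kappa\le\xi^2$ and (3.1). The spectrum of $K^*$ lies in $[1/\psi,\,4\psi/\alpha]$.*

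## 4. Consistency at the optimal sample size

### 4.1. The estimator

The inputs are $M$, $d$ and $\kappa$. If only $M$ and $d$ are known, take $\kappa=1/(2500d)$. The values of $h$, $\theta$ and $\sigma$ are not used. With $C_1=C_1(M)$ the constant of Proposition 5.2, put
$$\delta=C_1\sqrt{p/n},\qquad \omega=\sqrt{(\log p)/p},\qquad \bar\varepsilon=16000\,\omega\delta,\qquad R=\lceil2\log_2p\rceil+4.$$
Thus $\delta$ is the spectral noise level and $\omega\delta$ is the entrywise noise level. Let $Y$ be given by (2.3) for the whole sample.

**Step 1: screening.** Let $J$ be the least positive integer with $2^J\delta\ge M$. Take disjoint batches of sizes $m_s=\lfloor n/(2s^2)\rfloor$ for $1\le s\le J$, and form $Y_s$ from batch $s$ by (2.3). Put
$$\varepsilon_s=4000\cdot2^s(\kappa+\omega)\delta,\qquad \lambda_s=16d\varepsilon_s+400\cdot2^s\delta.$$
Set $S_J=\mathsf H_{\varepsilon_J/2}(\operatorname{Re}Y_J)$. For $s=J-1,\dots,1$, set
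$$S_s=\mathsf H_{\varepsilon_s/2}\big(S_{s+1}+\operatorname{Re}g_{\lambda_s}(Y_s-S_{s+1})\big).$$

**Step 2: finding the weak edges.** If $\kappa\le\omega$, set $\tilde S=S_1$. Otherwise put $\rho=6000\,\delta$ and $\tau=2\omega\delta$, and define two operations.

- $\mathcal T(X)$ keeps $X_{ij}$ if $|X_{ij}|>\tau$ and each of row $i$ and column $j$ has at most $2d$ entries of modulus at least $|X_{ij}|$. It sets the other entries to zero.
- $\mathcal C(X)$ projects each $X_{ij}$ onto the closed disc with center $(S_1)_{ij}$ and radius $2\varepsilon_1$.

Starting from $S=S_1$, repeat $R$ times the update
$$S\leftarrow\mathcal C\big(\mathcal T(S+f_\rho(Y-S))\big). \tag{4.1}$$
Then set $\tilde S=\mathsf H_{14\omega\delta}(\operatorname{Re}S)$.

**Step 3: refitting.** Let $\hat\Omega=\operatorname{supp}\tilde S$. Starting from $S=\tilde S$, repeat $R$ times
$$\begin{aligned}
P&\leftarrow\arg\min\big\{\|(I-P)(\operatorname{Re}Y-S)\|_2:\ P\text{ real},\ 0\preceq P\preceq I,\ \max_iP_{ii}\le\kappa\big\},\\
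S&\leftarrow S+\mathcal P_{\hat\Omega}\big[(I-P)(\operatorname{Re}Y-S)(I-P)\big].
\end{aligned} \tag{4.2}$$
Call the result $\bar S$. Let $\hat S$ be any real symmetric matrix supported in $\hat\Omega$ with
$$\|\hat S-\tilde S\|_\infty\le\bar\varepsilon,\qquad \|\hat S-\bar S\|_2\le3\delta. \tag{4.3}$$
Obtain $\hat L$ from $\hat S-\operatorname{Re}Y$ by setting to zero all eigenvalues that are at most $7\delta$.

If some operation is undefined, output $(I,0)$. All the operations preserve symmetry. Besides computing the weights, the procedure uses $O(\log(np))$ inversions, spectral decompositions and semidefinite programs. As usual, we treat these as exact polynomial-time operations.

### 4.2. Main results

In the following statements, $C$ depends only on $M$.

**Theorem 4.1.** *Let $(S^*,L^*)\in\mathcal M(M,d,\kappa,\theta,\sigma)$.*

*Assumptions: $d\kappa\le1/2500$ and*
$$n\ge C\Big(\frac p{\sigma^2}+\frac{\log p}{\theta^2}\Big).$$

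*Conclusions: with probability at least $1-p^{-3}$,*

1. *$(\hat S,\hat L)$ is algebraically correct;*
2. *$\|\hat S-S^*\|_\infty\le C\sqrt{(\log p)/n}$;*
3. *each of $\|\hat S-S^*\|_2$, $\|\hat L-L^*\|_2$ and $\|(\hat S-\hat L)^{-1}-\Sigma^*\|_2$ is at most $C\sqrt{p/n}$.*

Without any lower bounds on the signal, Step 1 still finds all sufficiently strong edges and no false ones.

**Theorem 4.2.** *Let $(S^*,L^*)\in\mathcal M(M,d,\kappa)$, with $d\kappa\le1/2500$ and $n\ge Cp$. With probability at least $1-2p^{-5}$, the matrix $S_1$ is supported in $\Omega$ and*
$$\|S_1-S^*\|_\infty\le\varepsilon_1\le C\Big(\sqrt{\frac{\log p}n}+\kappa\sqrt{\frac pn}\Big).$$

The sample size in Theorem 4.1 is optimal. In the next statement, $d\ge2$ and $\kappa\ge1/p$ say only that edges and latent variables are allowed.

**Theorem 4.3.** *Let $M\ge2$, $d\ge2$, $\kappa\ge1/p$ and $\theta,\sigma\le1/4$. Suppose*
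$$n\le\max\Big\{\frac p{8\sigma^2},\ \frac{\log p}{16\theta^2}\Big\}.$$
*Then every estimator fails to be algebraically correct, with probability at least $1/3$, for some model in $\mathcal M(M,d,\kappa,\theta,\sigma)$.*

The upper bound on $S^*$ in (2.1) can be dropped at a small cost.

**Corollary 4.4.** *Replace the first condition of (2.1) by $L^*\succeq0$ and $M^{-1}I\preceq K^*\preceq MI$, and replace $M$ by $3\sqrt d\,M$ in the definition of $J$. Theorems 4.1 and 4.2 remain true provided that also $n\ge Cp\log^3(2d)$.*

Theorem 4.1 and Corollary 4.2 of [3] require $n\gtrsim\mu^4p$ and $\theta,\sigma\gtrsim\sqrt{p/n}$. By Proposition 3.3, $\mu^4\ge d^2$. Corollary 4.4 therefore applies, up to constants, to every model with latent variables covered by those results.

Our failure probability is polynomial in $p$, whereas that of [3] is exponential. This is unavoidable at $\theta\asymp\sqrt{(\log p)/n}$, where adding one edge changes the law of the sample by only $O(\log p)$ in Kullback–Leibler divergence.

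### 4.3. Scaling regimes

Take a regular conditional graph and nearly maximal incoherence, $\kappa\asymp h/p$. The requirements and conclusions compare as follows.

| | Corollary 4.2 of [3] | Theorem 4.1 |
|---|---|---|
| Irrepresentability | required | not required |
| Degree and rank | $d^2h\lesssim p$ | $dh\lesssim p$ |
| Sample size | $n\gtrsim d^4p$ | $n\gtrsim p$ |
| Smallest eigenvalue | $\sigma\gtrsim d^2\sqrt{p/h}\,\sqrt{p/n}$ | $\sigma\gtrsim\sqrt{p/n}$ |
| Smallest entry | $\theta\gtrsim\sqrt{p/n}$ | $\theta\gtrsim\sqrt{(\log p)/n}$ |
| Spectral error of $\hat L$ | $d\sqrt{p/n}$ | $\sqrt{p/n}$ |

*Bounded degree.* Let $h\asymp p$, $\sigma\asymp1$ and $n\asymp p$. We recover edges of strength $\sqrt{(\log p)/p}$, where [3] needs constant strength. The rate-optimal case of [18] does not cover this regime. Indeed $\|L^*\|_\infty\ge\sigma h/p$, so its assumption on $L^*$ and the condition $\sigma\gtrsim\sqrt{p/n}$ force $h\lesssim\sqrt{p\log p}$.

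*Polynomial degree.* Let $d\asymp p^a$ and $h\asymp p^{1-a}$ with $0<a<1$, and with constants small enough for (3.1). The thresholds for $n$, $\theta$ and $\sigma$ are the same as for bounded degree. For these models $d^2h/p\to\infty$, so (1.2) fails at every sample size.

## 5. Proofs

### 5.1. Proofs of Sections 2 and 3

*Proof of Lemma 2.2.* Let $e_m(z)=\sum_{k\le m}z^k/k!$. Differentiation shows that
$$e^{-z}e_m(z)=1-\int_0^ze^{-t}\frac{t^m}{m!}\,dt.$$
For $|z|\le(m+1)/4$, the integral has modulus at most
$$\frac{e^{|z|}|z|^{m+1}}{(m+1)!}\le\Big(\frac{e^{5/4}}4\Big)^{m+1}<1.$$
So $e_m$ has no zero in this disc, and $|a_j|\le4/m$. Comparing coefficients in $\sum_j\log(1+a_jz)=z+O(z^{m+1})$ gives
$$\sum_ja_j=1,\qquad \sum_ja_j^k=0\quad(2\le k\le m).$$

For real symmetric $B$ and small $t$,
$$\mathbb Ee^{t\operatorname{tr}(BZ)}=\prod_j\det(I-2ta_jB\Sigma^*)^{-1/2}=\exp\Big(\sum_{k\ge1}\frac{2^{k-1}t^k}k\operatorname{tr}\big[(B\Sigma^*)^k\big]\sum_ja_j^k\Big).$$
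Hence $\mathbb Ee^{t\operatorname{tr}B(Z-\Sigma^*)}=1+O(t^{m+1})$, and $\mathbb E[\operatorname{tr}B(Z-\Sigma^*)]^k=0$ for $1\le k\le m$. This is a polynomial identity in the entries of $B$. Its coefficients are nonzero multiples of the expectations of the monomials of degree $k$ in $Z-\Sigma^*$, so all these expectations vanish. ∎

*Proof of Lemma 3.1.* For part 1, write $B-Q^*BQ^*=P^*B+Q^*BP^*$, a sum of two orthogonal terms. A vector $x$ with at most $k$ nonzero entries satisfies $\|P^*x\|\le\sqrt\kappa\sum_i|x_i|\le\sqrt{k\kappa}\,\|x\|$. Apply this to the columns and to the rows of $B$.

For part 2, suppose the rows are bounded. By the Cauchy–Schwarz inequality,
$$\|(\mathcal P_\Omega B)y\|^2\le b^2\sum_i\sum_{j:(i,j)\in\Omega}|y_j|^2\le b^2d\,\|y\|^2.$$
For columns, transpose. ∎

*Proof of Lemma 3.2.* We have $\|E^{2k+1}\|_\infty\le\varepsilon(d\varepsilon)^{2k}$. The power series of $g_\lambda$ therefore gives
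$$\|g_\lambda(E)-E\|_\infty\le\varepsilon\sum_{k\ge1}64^{-k}=\varepsilon/63.$$

For $z=\pm\mathrm i\lambda$, put $G_0=(E-z)^{-1}$ and $G=(E-L^*-z)^{-1}$. Both have spectral norm at most $1/\lambda$. The resolvent identity, used twice, gives
$$G-G_0=G_0BG_0,\qquad B=L^*+L^*GL^*.$$
Since $B=(E-z)(G-G_0)(E-z)$, we have $\|B\|_2\le2(9/8)^2\lambda$. Since $B=P^*BP^*$, we have $\|B\|_\infty\le\kappa\|B\|_2$. By the Neumann series, every row and column of $G_0$ has $\ell_1$ norm at most $8/(7\lambda)$. Thus
$$\lambda^2\|G-G_0\|_\infty\le2(9/7)^2\kappa\lambda\le4\kappa\lambda.$$
Average over the two values of $z$. ∎

*Proof of Proposition 3.3.* The indicator matrix of $\Omega$ has a column of norm $\sqrt d$, so $\mu\ge\sqrt d$. Choose $i$ with $P^*_{ii}=\kappa$, and put $u=P^*e_i/\sqrt\kappa$. The matrix $(ue_i^T+e_iu^T)/2\in T$ shows that $\xi\ge\sqrt\kappa$.

Taking $B=e_1e_1^T$ and $B=I$ in the first condition gives $\alpha\le\psi^2\le\beta$. The third condition then gives $\mu\xi\le1/54$, so $d\kappa\le1/2916$.

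Finally, for a unit vector $v$, the matrix $B=uv^T+vu^T\in T$ has $\|B\|_2\ge1$. The second condition gives $\alpha\le2\|\Sigma^*B\Sigma^*\|_2\le4\psi\|\Sigma^*v\|$. ∎

### 5.2. Proof strategy for Theorem 4.1

The noise $W=Y-K^*$ has spectral norm of order $\delta$, which may be comparable to $\sigma$. We must control nonlinear functions of $W$ entrywise, at the much smaller scale $\omega\delta$. By Lemma 2.2 the terms of their Taylor series have mean zero. Gaussian concentration then bounds each term by its derivative.

In Step 1, each batch is independent of the current iterate, so this argument applies directly. Step 2 cannot use fresh batches, because each round may need a constant fraction of the sample to resolve $\sigma$. Instead we construct an approximate fixed point that uses the true support. It is a polynomial in $Z-\Sigma^*$, so the same argument controls it. We then show deterministically that the iterates approach it. Step 3 is a deterministic contraction in spectral norm.

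All three steps use one probabilistic statement, about the following class of maps.

**Definition 5.1.** A *resolvent map of radius $\rho$* is a map
$$\varphi(A)=\rho^2\int\big[(G_z^{-1}-A)^{-1}-G_z\big]\,\zeta(dz),\qquad \|A\|_2<\rho,$$
where $\zeta$ is a complex measure of total variation at most $1$, and the $G_z$ are invertible matrices with $\|G_z\|_2\le1/\rho$.

Its derivative is
$$D\varphi(A)[B]=\rho^2\int\sum_{j,k\ge0}G_z(AG_z)^j\,B\,G_z(AG_z)^k\,\zeta(dz). \tag{5.1}$$
Consequently, for $\|A\|_2\le\rho/100$,
$$\|\varphi(A)\|_2\le2\|A\|_2,\quad \|D\varphi(0)\|_{F\to F}\le1,\quad \|D\varphi(A)-D\varphi(0)\|_{F\to F}\le0.99^{-2}-1<0.021. \tag{5.2}$$

We need three examples.

**(a)** For real symmetric $B_0$, the map $\varphi(A)=g_\lambda(B_0+A)-g_\lambda(B_0)$ has radius $\lambda$. Take $G_z=(z-B_0)^{-1}$, with mass $-1/2$ at each of $z=\pm\mathrm i\lambda$.

**(b)** If $\sigma\ge2\rho$, the map $\varphi(A)=f_\rho(A-L^*)$ has radius $\rho$. Take $G_z=(z+L^*)^{-1}$ and $\zeta(dz)=z\,dz/(2\pi\mathrm i\rho^2)$ on $|z|=\rho$. The function $G_z-Q^*/z$ is holomorphic in the disc. Taking residues gives $f_\rho(-L^*)=0$ and $D\varphi(0)[B]=Q^*BQ^*$.

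**(c)** The identity map has every radius. This is example (b) with $L^*$ replaced by $0$.

### 5.3. Probabilistic analysis

**Proposition 5.2.** *Suppose $M^{-1}I\preceq K^*\preceq MI$. There is a constant $C_1=C_1(M)\ge1$ with the following property. Let $s\ge1$, form $Y$ from $m$ samples, and put $W=Y-K^*$ and $\eta=C_1\sqrt{sp/m}$. Let $\varphi$ be a nonrandom resolvent map of radius $\rho$, and $\Gamma$ a nonrandom set of index pairs. Assume*
$$\eta\le\min\{1,\rho/200\},\qquad \|(\mathrm{Id}-D\varphi(0))\mathcal P_\Gamma\|_{F\to F}\le1/4.$$
*Then, with probability at least $1-p^{-5s}$, the inverse $Y$ exists, $\|W\|_2\le\eta$, and there are matrices $V,\Xi$ with*
$$V=\mathcal P_\Gamma V-\varphi(W+\mathcal P_\Gamma V)+\Xi, \tag{5.3}$$
$$\|\mathcal P_\Gamma V\|_2\le\eta,\qquad \|V\|_\infty\le\omega\eta,\qquad \|\Xi\|_F\le\omega\eta.$$

Two special cases will be used. With $\Gamma=\emptyset$, the conclusion gives
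$$\|\varphi(W)\|_\infty\le2\omega\eta. \tag{5.4}$$
With $\varphi$ the identity and $\Gamma=\Omega$, it gives $W=\Xi-V$, and hence
$$\|W\|_2\le\eta,\qquad \|W\|_\infty\le2\omega\eta,\qquad \|\mathcal P_\Omega W\|_2\le2\eta. \tag{5.5}$$

*Proof.* In this proof, $C$ denotes constants that depend on $M$ but not on $C_1$. Put
$$\Delta=Z-\Sigma^*,\qquad u=\sqrt{sp/m}=\eta/C_1,\qquad N=\lceil\log_2p\rceil,\qquad q=8s\log p.$$
Since $\eta\le1$, we have $N\le p\le m$ and $Nq\le Csp\le Cm$. We write $\|F\|_{L^r}=(\mathbb E\|F\|^r)^{1/r}$, where the inner norm is the modulus for scalars, $\|\cdot\|_2$ for matrices, and $\|\cdot\|_{F\to F}$ for linear maps on matrices.

*Part 1: homogeneous polynomials.* With $U$ a $p\times m$ standard Gaussian matrix,
$$\Delta=(\Sigma^*)^{1/2}\big(U\operatorname{diag}(a)U^T-I\big)(\Sigma^*)^{1/2}.$$
Apply Bernstein's inequality and a net argument [20, Sections 2.8 and 4.4] to the real and imaginary parts, using $\sum_ja_j=1$ and $|a_j|\le4/m$. For $r\ge1$ this gives $\|\Delta\|_{L^r}\le C\big(\sqrt{(p+r)/m}+(p+r)/m\big)$.

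The derivative of $U\mapsto\Delta$ has norm at most $\Lambda=8M\|U\|_2/m$ with respect to Frobenius norms. Also $\|U\|_{L^r}\le C\sqrt{m+p+r}$. Therefore
$$\|\Delta\|_{L^{Nq}}\le Cu,\qquad \|\Lambda\|_{L^{Nq}}\le C/\sqrt m. \tag{5.6}$$

We use the Maurey–Pisier inequality [16, Theorem 2.2]. If $\Phi$ is a polynomial map into a finite-dimensional normed space, $U'$ is an independent copy of $U$, and $r\ge1$, then
$$\mathbb E\|\Phi(U)-\mathbb E\Phi(U)\|^r\le(\pi/2)^r\,\mathbb E\|D\Phi(U)[U']\|^r.$$

Let $F$ be a matrix-valued homogeneous polynomial of degree $k\in\{1,\dots,N\}$, and take $\Phi(U)=F(\Delta)$. Its mean is zero by Lemma 2.2. Given $U$, the matrix $D\Phi(U)[U']$ is centered Gaussian. The real and imaginary parts of its bilinear forms at unit vectors have standard deviation at most
$$\ell=\Lambda\,\|DF(\Delta)\|_{F\to F}.$$
So, conditionally on $U$, each entry has $L^r$ norm at most $C\ell\sqrt r$. By a net argument, the spectral norm has conditional $L^r$ norm at most $C\ell\sqrt{p+r}$. Hölder's inequality, (5.6) and $q\le Nq/k$ now give
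$$\|F(\Delta)\|_{L^{Nq/k}}\le Cu\,\|DF(\Delta)\|_{L^{Nq/(k-1)}},\qquad \|F(\Delta)_{ij}\|_{L^q}\le C\omega u\,\|DF(\Delta)\|_{L^{Nq/(k-1)}}. \tag{5.7}$$
Here and below $Nq/0=\infty$.

*Part 2: a norm on Taylor series.* Let $F$ be holomorphic near $0$, with values in matrices or in linear maps on matrices. Let $F_k$ be its homogeneous part of degree $k$. For $0\le l\le N$, define
$$[F]_l=\sum_{k=0}^l2^k\|F_k(\Delta)\|_{L^{Nq/k}}.$$
This is finite, since each $F_k$ is a polynomial. By Hölder's inequality, $[FF']_l\le[F]_l[F']_l$. The same bound holds for the map $B\mapsto FBF'$.

Regard
$$Y=\sum_{k\ge0}(-K^*\Delta)^kK^*$$
and $W=Y-K^*$ as functions of $\Delta$. Then $DW[B]=-YBY$. By (5.6), $[\Delta]_N\le Cu$. For $C_1$ large enough we therefore have
$$M[\Delta]_N\le\tfrac16,\qquad [W]_N\le2M^2[\Delta]_N\le\frac\eta{20},\qquad [DW]_N\le4M^2. \tag{5.8}$$

*Part 3: the local fixed point.* The map $\mathrm{Id}-(\mathrm{Id}-D\varphi(0))\mathcal P_\Gamma$ is invertible. By the holomorphic implicit function theorem, there is a function $v$ of $\Delta$, defined near $0$, with $v(0)=0$ and
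$$v=\mathcal P_\Gamma v-\varphi(A),\qquad A=W+\mathcal P_\Gamma v.$$
We use only its Taylor polynomials, so the size of its domain does not matter. Differentiating gives
$$Dv=(\mathrm{Id}-D\varphi(A))\,\mathcal P_\Gamma\,Dv-D\varphi(A)\,DW. \tag{5.9}$$

We claim that, for $1\le l\le N$,
$$[Dv]_{l-1}\le10M^2,\qquad [\mathcal P_\Gamma v]_l\le\eta/20. \tag{5.10}$$
Suppose $[\mathcal P_\Gamma v]_{l-1}\le\eta/20$, which holds trivially for $l=1$. Then $[A]_{l-1}\le\eta/10\le\rho/100$. By (5.1) and submultiplicativity,
$$[D\varphi(A)-D\varphi(0)]_{l-1}\le0.99^{-2}-1<\tfrac14.$$
Equations (5.8) and (5.9) give $[Dv]_{l-1}\le\frac12[Dv]_{l-1}+5M^2$, which is the first half of (5.10).

Now apply (5.7) to $\mathcal P_\Gamma v_k$, multiply by $2^k$, and sum over $1\le k\le l$. Since $\mathcal P_\Gamma$ does not increase the Frobenius norm,
$$[\mathcal P_\Gamma v]_l\le2Cu\,[Dv]_{l-1}\le20CM^2u\le\eta/20$$
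for $C_1$ large enough, independently of $l$. This completes the induction.

Applying (5.7) to $v_k$ in the same way gives
$$[v]_N\le\frac\eta{20},\qquad \sum_{k=1}^N\|v_k(\Delta)_{ij}\|_{L^q}\le\frac{\omega\eta}{20}. \tag{5.11}$$

*Part 4: truncation.* Put $V(w)=\sum_{k=1}^Nw^kv_k(\Delta)$ and $V=V(1)$. A random variable exceeds $e$ times its $L^q$ norm in modulus with probability at most $e^{-q}$. Apply this to the $p^2$ entries of $V$ and to the three variables
$$\|\Delta\|_2,\qquad \sum_{k\le N}2^k\|v_k(\Delta)\|_2,\qquad \sum_{k\le N}2^k\|\mathcal P_\Gamma v_k(\Delta)\|_2.$$
The total failure probability is at most $(p^2+3)p^{-8s}\le p^{-5s}$.

On the remaining event, (5.8), (5.10) and (5.11) give $\|V\|_\infty\le\omega\eta$ and $2M\|\Delta\|_2<1/2$. For $|w|\le2$, they also show that each of $W(w\Delta)$, $V(w)$ and $\mathcal P_\Gamma V(w)$ has spectral norm at most $\eta/7$. Hence
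$$\Xi(w)=V(w)-\mathcal P_\Gamma V(w)+\varphi\big(W(w\Delta)+\mathcal P_\Gamma V(w)\big)$$
is holomorphic on $|w|\le2$, and $\|\Xi(w)\|_2\le\eta$ there by (5.2).

For small $w$ we have $V(w)=v(w\Delta)+O(w^{N+1})$, so $\Xi(w)=O(w^{N+1})$. The Schwarz lemma gives $\|\Xi(1)\|_2\le2^{-N-1}\eta\le\eta/(2p)$. Thus $\Xi=\Xi(1)$ satisfies (5.3), and $\|\Xi\|_F\le\eta/(2\sqrt p)\le\omega\eta$. ∎

### 5.4. Proof of Theorem 4.2

For $\delta\le1$ we have $J\le1+\log_2(M/\delta)$. So $n\ge Cp$, with $C$ large, ensures
$$2J^{3/2}\delta\le1. \tag{5.12}$$
In particular $n\ge2J^2$, and $m_s\ge n/(4s^2)$. The batches fit in the sample because $\sum_s1/(2s^2)<1$. We apply Proposition 5.2 to batch $s$ with parameter $s$. Its noise level satisfies
$$\eta_s=C_1\sqrt{sp/m_s}\le2s^{3/2}\delta\le\min\{1,\,2^{s+1}\delta\},$$
and so $\eta_s\le\lambda_s/200$.

We show by downward induction that $S_s$ is supported in $\Omega$ and $\|S_s-S^*\|_\infty\le\varepsilon_s$.

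For $s=J$, note that $\|L^*\|_\infty\le\kappa\|L^*\|_2$ and $\|L^*\|_2\le M\le2^J\delta$. By (5.5),
$$\|\operatorname{Re}Y_J-S^*\|_\infty\le2^J(\kappa+4\omega)\delta\le\varepsilon_J/2.$$
The claim follows from (2.2).

For $s<J$, condition on the batches $s+1,\dots,J$, and assume the claim for $s+1$. Then $E=S^*-S_{s+1}$ is fixed. With $W_s=Y_s-K^*$, and $\varphi$ as in example (a) for $B_0=E-L^*$,
$$S_{s+1}+g_{\lambda_s}(Y_s-S_{s+1})-S^*=\big[g_{\lambda_s}(E-L^*)-E\big]+\varphi(W_s).$$
Since $\lambda_s\ge8d\varepsilon_{s+1}$, Lemma 3.2 and (5.4) bound the entries of this matrix by
$$\frac{\varepsilon_{s+1}}{63}+4\kappa\lambda_s+2\omega\eta_s\le\Big(\frac2{63}+64d\kappa\Big)\varepsilon_s+2^s(1600\kappa+4\omega)\delta\le\frac{\varepsilon_s}2.$$
Again (2.2) gives the claim. The total failure probability is at most $\sum_{s\ge1}p^{-5s}\le2p^{-5}$. ∎

### 5.5. Proof of Theorem 4.1 and Corollary 4.4

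The truncation $\mathcal T$ is discontinuous, but it is stable relative to any matrix whose entries are well separated from the threshold.

**Lemma 5.3.** *Suppose $|X^\circ_{ij}|\ge2\tau$ on $\Omega$ and $|X^\circ_{ij}|\le\tau/2$ off $\Omega$. For every $X$, the support of $\mathcal T(X)$ has degree at most $2d$, and*
$$\|\mathcal T(X)-\mathcal P_\Omega X^\circ\|_F\le6\|X-X^\circ\|_F.$$

*Proof.* The degree bound follows by considering the smallest retained entry of a row or column. Put $B=X-X^\circ$. The error at $(i,j)$ is at most $2|B_{ij}|$ in each of the following cases:

- the entry is off $\Omega$ and discarded, or in $\Omega$ and retained;
- the entry is off $\Omega$ and retained, since then $|B_{ij}|\ge|X_{ij}|/2$;
- the entry is in $\Omega$ and discarded, with $|B_{ij}|\ge|X^\circ_{ij}|/2$.

These cases contribute at most $4\|B\|_F^2$ to the squared error.

Any other entry is in $\Omega$, is discarded, and has $|X_{ij}|>|X^\circ_{ij}|/2\ge\tau$. It was therefore excluded by its row or by its column. Suppose it was excluded by row $i$. That row has more than $2d$ entries of modulus at least $|X_{ij}|$, and more than $d$ of them lie off $\Omega$. Each of the latter satisfies
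$$|B_{ik}|\ge|X_{ik}|/2\ge|X^\circ_{ij}|/4.$$
Hence $d|X^\circ_{ij}|^2\le16\sum_k|B_{ik}|^2$. Each row has at most $d$ such indices $j$, so exclusions by rows contribute at most $16\|B\|_F^2$. The same holds for columns, and $4+16+16=36$. ∎

*Proof of Theorem 4.1.* Choose $C$ large enough that the assumption on $n$ gives (5.12) and
$$16M\delta\le1,\qquad \sigma\ge12000\,\delta,\qquad \theta>2\bar\varepsilon.$$
We work on the intersection of three events:

- the event of Theorem 4.2;
- the event (5.5) for the whole sample, with $s=1$ and $\eta=\delta$;
- the event of Proposition 5.2 for the whole sample, with $s=1$, $\Gamma=\Omega$, and $\varphi$ from example (b) with $\rho=6000\,\delta$.

The hypothesis on $\Gamma$ in the last case holds by Lemma 3.1(1). The intersection has probability at least $1-4p^{-5}\ge1-p^{-3}$. The rest of the proof is deterministic, so reuse of the sample causes no difficulty.

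*Analysis of Step 2.* We show that
$$\operatorname{supp}\tilde S\subseteq\Omega,\qquad \|\tilde S-S^*\|_\infty\le\bar\varepsilon. \tag{5.13}$$
If $\kappa\le\omega$, this follows from Theorem 4.2, because $\varepsilon_1\le\bar\varepsilon$. Assume $\kappa>\omega$. Then $\varepsilon_1\le16000\,\kappa\delta$, and so $d\varepsilon_1\le6.4\,\delta$.

Take $V$ and $\Xi$ from (5.3), and put
$$X^\circ=S^*-V,\qquad E^\circ=\mathcal P_\Omega V,\qquad S^\circ=\mathcal P_\Omega X^\circ=S^*-E^\circ.$$
Since $\|V\|_\infty\le\omega\delta=\tau/2$ and $\theta\ge5\omega\delta$, Lemma 5.3 applies to $X^\circ$. Also $\|S^\circ-S_1\|_\infty\le2\varepsilon_1$. So $\mathcal C$ fixes $S^\circ$ and does not increase Frobenius distances to it.

Let $S$ be any iterate of (4.1), and put $E=S^*-S$. Because $S_1$ is supported in $\Omega$, the operation $\mathcal C$ creates nonzero entries only in $\Omega$. Hence $\Omega\cup\operatorname{supp}S$ has degree at most $3d$. Moreover $\|E\|_\infty\le3\varepsilon_1$, so $\|E\|_2\le9d\varepsilon_1\le58\,\delta$. The segment
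$$A_t=W+E+t(E^\circ-E),\qquad 0\le t\le1,$$
therefore lies in the ball $\|A\|_2\le60\,\delta=\rho/100$.

Let $X=S+f_\rho(Y-S)=S^*-E+\varphi(W+E)$. Using (5.3) and $E^\circ-E=S-S^\circ$, we get
$$X-X^\circ=\int_0^1\big(\mathrm{Id}-D\varphi(A_t)\big)[S-S^\circ]\,dt+\Xi.$$
By Lemma 3.1(1) and (5.2),
$$\|X-X^\circ\|_F\le\big(\sqrt{6d\kappa}+0.021\big)\|S-S^\circ\|_F+\omega\delta\le\tfrac1{12}\|S-S^\circ\|_F+\omega\delta.$$
By Lemma 5.3, the next iterate $S^+$ satisfies
$$\|S^+-S^\circ\|_F\le\tfrac12\|S-S^\circ\|_F+6\omega\delta.$$

The initial distance is at most $2p\varepsilon_1\le13p\delta$, and $2^{-R}\cdot13p\le1/p\le\omega$. After $R$ rounds the distance is therefore at most $13\omega\delta$. Thus $\|S-S^*\|_\infty\le14\omega\delta$, and (2.2) proves (5.13).

*Analysis of Step 3.* Since $\theta>\bar\varepsilon$, (5.13) gives $\hat\Omega=\Omega$. Consider one round of (4.2), and put
$$E=S^*-S,\qquad A=E+\operatorname{Re}W,\qquad Q=I-P.$$
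Then $\operatorname{Re}Y-S=A-L^*$. The matrix $P^*$ is feasible in (4.2), so $\|Q(A-L^*)\|_2\le\|Q^*A\|_2\le\|A\|_2$. It follows that $\|QL^*\|_2\le2\|A\|_2$.

The new error is
$$E^+=\mathcal P_\Omega\big[PA+QAP+QL^*Q\big]-\mathcal P_\Omega\operatorname{Re}W.$$
The rows of $P$ have norm at most $\sqrt\kappa$, because $P^2\preceq P$. So the rows of $PA$ and the columns of $QAP$ have norm at most $\sqrt\kappa\,\|A\|_2$. The rows of $QL^*Q=(P^*-PP^*)L^*Q$ have norm at most $4\sqrt\kappa\,\|A\|_2$. By Lemma 3.1(2) and (5.5),
$$\|E^+\|_2\le6\sqrt{d\kappa}\,\|A\|_2+2\delta\le\tfrac18\|E\|_2+\tfrac{17}8\delta.$$
Initially $\|E\|_2\le p\bar\varepsilon$. Hence
$$\|\bar S-S^*\|_2\le8^{-R}p\bar\varepsilon+\tfrac{17}7\delta\le3\delta.$$

*Conclusion.* We have shown that $S^*$ is feasible in (4.3). So $\hat S$ exists, is supported in $\Omega$, and satisfies
$$\|\hat S-S^*\|_\infty\le2\bar\varepsilon<\theta,\qquad \|\hat S-S^*\|_2\le6\delta.$$
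In particular it has the correct signs.

Next, $\|\hat S-\operatorname{Re}Y-L^*\|_2\le7\delta$. By Weyl's inequality, exactly $h$ eigenvalues of $\hat S-\operatorname{Re}Y$ exceed $7\delta$, and the others lie in $[-7\delta,7\delta]$. Thus $\hat L\succeq0$, $\operatorname{rank}\hat L=h$, and $\|\hat L-L^*\|_2\le14\delta$.

Finally,
$$\|\hat S-\hat L-K^*\|_2\le\|\hat S-\operatorname{Re}Y-\hat L\|_2+\delta\le8\delta\le\frac1{2M}.$$
Hence $\hat S-\hat L\succ0$ and $\|(\hat S-\hat L)^{-1}-\Sigma^*\|_2\le16M^2\delta$. ∎

*Proof of Corollary 4.4.* The upper bound on $S^*$ was used only to obtain $\|L^*\|_2\le2^J\delta$ in Section 5.4. Off $\Omega$ we have $L^*=-K^*$, so
$$L^*=\mathcal P_\Omega L^*+\mathcal P_\Omega K^*-K^*.$$
By Lemma 3.1(2) and $\|L^*\|_\infty\le\kappa\|L^*\|_2$,
$$\|L^*\|_2\le d\kappa\|L^*\|_2+(\sqrt d+1)M.$$
Therefore $\|L^*\|_2\le3\sqrt d\,M\le2^J\delta$ for the new $J$. Since now $J\le1+\log_2(3\sqrt d\,M/\delta)$, condition (5.12) holds when $n\ge Cp\log^3(2d)$. ∎

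### 5.6. Proof of Theorem 4.3

We compare the model $(I,0)$ with a uniform mixture of alternatives that have a different rank or a different graph. Suppose the $\chi^2$ divergence of the mixture from the null law is at most $\sqrt2-1$. Then their total variation distance is less than $1/3$, and every estimator errs with probability at least $1/3$ under one of the models.

Let $\ell_A$ be the likelihood ratio of $N(0,(I-A)^{-1})$ to $N(0,I)$. For $I-A-B\succ0$, a Gaussian integral gives
$$\mathbb E_0[\ell_A\ell_B]=\Big(\frac{\det(I-A)\det(I-B)}{\det(I-A-B)}\Big)^{1/2}. \tag{5.14}$$
The quantity $1+\chi^2$ is the average of the $n$th power of (5.14) over two independent alternatives. We use $(1-x)^{-1/2}\le e^x$ for $0\le x\le1/2$.

*The case $n\le p/(8\sigma^2)$.* Take the alternatives $(I,\sigma vv^T)$ with $v\in\{\pm p^{-1/2}\}^p$. They have coherence $1/p$ and belong to the class. With $t=\langle v,v'\rangle$, expression (5.14) equals
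$$\Big(1-\frac{\sigma^2t^2}{(1-\sigma)^2}\Big)^{-1/2}\le e^{2\sigma^2t^2}.$$
The variable $t$ is an average of $p$ independent signs, so $\mathbb Ee^{bt^2}\le(1-2b/p)^{-1/2}$ for $0\le b<p/2$. Therefore
$$1+\chi^2\le(1-4n\sigma^2/p)^{-1/2}\le\sqrt2.$$

*The case $n\le(\log p)/(16\theta^2)$.* Take the alternatives $(I-A_k,0)$, where
$$A_k=\theta(e_{2k-1}e_{2k}^T+e_{2k}e_{2k-1}^T),\qquad 1\le k\le\lfloor p/2\rfloor.$$
For distinct indices, (5.14) equals $1$. For equal indices it equals $(1-\theta^2)(1-4\theta^2)^{-1/2}\le e^{4\theta^2}$. Therefore
$$\chi^2\le\frac{p^{1/4}-1}{\lfloor p/2\rfloor}\le\sqrt2-1.\qquad∎$$

## 6. Discussion

Under (3.1), recovering the graph and the number of latent components is, up to a constant, no harder than two simple testing problems. These are detecting one edge when there are no latent variables, and detecting one latent variable when there are no edges. The linear dependence of $n$ on $p$ in [3] is thus intrinsic. The powers of the degree, the threshold $\sqrt{p/n}$ for edge strengths, and the irrepresentability condition are not.

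Several questions remain. Our constants are large, and we make no claim about practical performance. We have not determined the best rates for the convex program of [3] itself. We do not know whether the term $p\log^3(2d)$ in Corollary 4.4 is needed, or whether the term $\kappa\sqrt{p/n}$ in Theorem 4.2 is sharp. Recovering only the graph, as proposed by Giraud and Tsybakov [8], is a different problem, to which the lower bound $p/\sigma^2$ does not apply. Finally, Lemma 2.2 makes all polynomials of degree at most $n$ unbiased at once, so it may help with other functionals of a covariance matrix when $n$ is proportional to $p$.
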